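\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Maximally modulated multiple Hilbert transforms]{Maximally modulated multiple Hilbert transforms: failure of the Stein--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stein and Wainger proved that a Calder\'on--Zygmund operator stays bounded under maximal modulation by polynomials of bounded degree without linear terms. We show that this theorem does not extend to the multiple Hilbert transform in three or more parameters, even when the individual modulated operators are uniformly bounded. For the phases $\lambda y_1^2y_3^2+\mu y_2^2y_3^2$, the maximal function of a continuous function can be infinite almost everywhere. When $|\lambda|,|\mu|\le\Lambda$, the maximal operator has $L^p$ norm of exact order $\sqrt{\log\log\Lambda}$.

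In two parameters we obtain divergence for single monomials of unrestricted degree. The same construction shows that step hyperbolic cross sums of the double Fourier series of a continuous function can diverge almost everywhere if the anisotropy of the cross is allowed to vary, however slightly.
\end{abstract}

\maketitle

\section{Introduction}

A singular integral often remains bounded when its kernel is multiplied by a polynomial oscillation, even if the polynomial changes from point to point. Given a kernel $K$ on $\R^n$ and a real polynomial $P$, write
$$
S_Pf(x)\ =\ p.v.\int_{\R^n}f(x-y)\,e^{iP(y)}K(y)\,dy .
$$
Carleson's theorem controls $\sup_P|S_Pf|$ when $K$ is the Hilbert kernel and $P$ is linear. Stein and Wainger \cite{SW} treated Calder\'on--Zygmund kernels, with $P$ ranging over all polynomials of bounded degree which have no linear terms. Lie \cite{Lie} and Zorin-Kranich \cite{ZK} removed the restriction on the linear terms, and Pierce and Yung \cite{PY} found a version of the Stein--Wainger theorem for singular Radon transforms.

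All these results concern one parameter kernels. Here we take $K$ to be the local multiple Hilbert transform kernel
$$
K(y)\ =\ \prod_{i=1}^n\frac{\chi(y_i)}{y_i},
$$
where $\chi\in C_0^\infty(-1,1)$ is even and equals $1$ on $[-1/2,1/2]$. For a finite set $\Delta\subset\N_0^n$, let $\mathcal V_\Delta$ be the real span of the monomials $y^\alpha$, $\alpha\in\Delta$, and put
$$
\mathcal C_\Delta f\ =\ \sup_{P\in\mathcal V_\Delta}|S_Pf| .
$$
We take such suprema over polynomials with rational coefficients. This makes no difference when $f$ is smooth.

Two obstructions to the boundedness of $\mathcal C_\Delta$ are known. The first is present before any supremum is taken.

\medskip
\noindent{\bf Theorem of Ricci and Stein} (\cite{RS}; for this formulation see \cite{BLRW}). {\it The operators $S_P$, $P\in\mathcal V_\Delta$, are uniformly bounded on $L^2$ if and only if each $\alpha\in\Delta$ has at most one odd entry.}
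\medskip

The second is Fefferman's counterexample for double Fourier series \cite{F}, which rules out the supremum over all linear phases. (Some restricted maximal double Hilbert transforms arising in that problem are bounded; see Prestini \cite{Pr}.) Call $\alpha$ \emph{admissible} if $|\alpha|\ge2$ and $\alpha$ has at most one odd entry. A set of admissible exponents avoids both obstructions, and the multiparameter Stein--Wainger problem is whether $\mathcal C_\Delta$ must then be bounded. To our knowledge this has not been decided before. We show that the answer is no.

We say that $\alpha,\beta\in\N_0^n$ are \emph{entangled} if every nontrivial linear combination of $\alpha$ and $\beta$ has at least two nonzero entries.

\begin{theorem}\label{main}
Let $\Delta$ be a finite set of admissible exponents which contains an entangled pair. Then $\mathcal C_\Delta$ is not of weak type $(p,p)$ for any $1\le p<\infty$. Moreover there is a continuous periodic function $f$ on $\R^n$ with $\mathcal C_\Delta f=\infty$ almost everywhere.
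\end{theorem}

Entangled pairs exist exactly when $n\ge3$. Examples are the exponents of $y_1y_3^2$ and $y_2y_3^2$, of $y_1^2y_3^2$ and $y_2^2y_3^2$, and of $y_1^2y_2^2$ and $y_3^2y_4^2$. The first example, together with a positive result for quadratic phases, settles the problem in each degree.

\begin{corollary}\label{degree}
Let $n\ge3$, $d\ge2$ and $1<p<\infty$, and let $\Delta$ consist of all admissible exponents with $|\alpha|\le d$. Then $\mathcal C_\Delta$ is bounded on $L^p(\R^n)$ if and only if $d=2$.
\end{corollary}

For the second example we find the exact rate at which boundedness fails.

\begin{theorem}\label{rate}
Let $n\ge3$, $1<p<\infty$ and $P_\lambda(y)=\sum_{i<n}\lambda_iy_i^2y_n^2$. For $\Lambda\ge16$, the operator
$$
f\ \mapsto\ \sup_{|\lambda_1|,\dots,|\lambda_{n-1}|\le\Lambda}|S_{P_\lambda}f|
$$
has norm comparable to $\sqrt{\log\log\Lambda}$ on $L^p(\R^n)$.
\end{theorem}

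In the plane the same phenomenon appears when the exponent varies. It then has a counterpart for Fourier series. For $j\in\N_0^2$, let $\delta_jf$ be the part of the Fourier series of $f$ on $\T^2$ with $\lfloor2^{j_i-1}\rfloor\le|\xi_i|<2^{j_i}$, $i=1,2$. The anisotropic step hyperbolic cross sums (see \cite{DTU}) are
$$
\sigma_{s,N}f\ =\ \sum_{sj_1+j_2\le N}\delta_jf,\qquad s,N>0 .
$$
By the Littlewood--Paley inequality they are bounded on $L^p$, $1<p<\infty$, uniformly in $s$ and $N$.

\begin{theorem}\label{plane}
Let $n=2$ and let $J\subset(0,\infty)$ be a compact interval of positive length.

{\rm(a)} There is a continuous periodic $f$ such that $\sup|S_{\lambda y_1^ay_2^b}f|=\infty$ almost everywhere, the supremum being over all $\lambda$ and all positive even integers $a,b$ with $a/b\in J$. The supremum over all $\lambda$ and all positive even $a,b\le D$ defines an operator of norm $\gtrsim\sqrt{\log D}$ on $L^p(\R^2)$, $1<p<\infty$.

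{\rm(b)} There is an $f\in C(\T^2)$ such that $\limsup_{N\to\infty}\sup_{s\in J}|\sigma_{s,N}f|=\infty$ almost everywhere.
\end{theorem}

We do not decide the boundedness of $\mathcal C_\Delta$ when $\Delta$ contains a mixed monomial but no entangled pair. In particular we do not treat $n=2$ with a fixed degree.

The counterexamples involve no resonance between $f$ and the phase. After a symmetrisation, $S_P$ acts at frequency $\xi$ like the multiple Hilbert transform if every coefficient of $P$ satisfies $|c_\alpha|\ll|\xi^\alpha|$, and like zero if some $|c_\alpha|\gg|\xi^\alpha|$. So we are dealing with a family of frequency cutoffs. The usual way to make such a family diverge is the binary tree construction for rearranged Haar series \cite{NU}, which Karagulyan \cite{K} adapted to directional Hilbert transforms; see also \cite{LMP} and \cite{GRSY}. It needs cutoffs which can keep one frequency while removing another that is larger in every coordinate. Our cutoffs never do this.

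We therefore use two trees, in disjoint groups of variables, and descend one while ascending the other. Each of two monomials reads the path in one tree, and the frequencies accepted by both monomials contribute with the same sign. To keep the function bounded we use a complex Riesz product, a device of Salem and Zygmund \cite{SZ}. The upper bounds combine the single scale estimate of \cite{SW} with the method of Grafakos, Honz\'ik and Seeger \cite{GHS} for finite families of multipliers.

\medskip
\noindent{\bf Notation.} We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Unless stated otherwise, $C$ may depend on $n$, $p$, $\chi$ and the exponents of the phase, but not on its coefficients. The circle $\T=\R/2\pi\Z$ carries normalised measure. For a polynomial $Q$, $\|Q\|$ is the largest modulus of a nonconstant coefficient. For a vector $r$, $\|r\|=\max_i|r_i|$. We set $\psi(s)=(\chi(s)-\chi(2s))/s$ and $\psi_k(s)=2^k\psi(2^ks)$, so that $\chi(s)/s=\sum_{k\ge0}\psi_k(s)$.

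\section{The multiplier and some preliminaries}

We use van der Corput's lemma in the form
\begin{equation}\label{vdc}
\Bigl|\int_{\R^n}e^{iQ(y)}\Psi(y)\,dy\Bigr|\ \le\ C_{d,\Psi}\,\|Q\|^{-1/d},
\end{equation}
valid for $\Psi\in C_0^\infty$ and real polynomials $Q$ of degree at most $d$; see \cite[Proposition 2.1]{SW}.

Let $E$ be a finite set of admissible exponents and let $c=(c_\alpha)_{\alpha\in E}$ have nonnegative entries. Let $W_c$ be convolution with $K(y)\prod_{\alpha\in E}\cos(c_\alpha y^\alpha)$, and let $m_c$ be its multiplier. Since $W_c$ is the average of the operators $S_P$ with $P=\sum\pm c_\alpha y^\alpha$, lower bounds for $\sup_c|W_cf|$ give lower bounds for $\sup_P|S_Pf|$. The kernel of $W_c$ is odd in each variable, so
\begin{equation}\label{trivial}
|m_c(\xi)|\ \lesssim\ |\xi_1\cdots\xi_n|
\end{equation}
with a constant independent of $E$ and $c$. For $c=0$ and $\min_i|\xi_i|\ge1$ we have
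\begin{equation}\label{m0}
m_0(\xi)\ =\ (-\pi)^n\prod_{i=1}^n(\mathrm i\sgn\xi_i)+O\bigl(1/\min_i|\xi_i|\bigr).
\end{equation}
(We write $\mathrm i$ for the imaginary unit when $i$ is in use as an index.)

\begin{lemma}\label{multiplier}
Suppose that $\xi_1\cdots\xi_n\ne0$ and put $\rho=\max_{\alpha\in E}c_\alpha/|\xi^\alpha|$. Then, for some $\delta=\delta(E)>0$,
$$
|m_c(\xi)|\ \lesssim\ \min(1,\rho^{-\delta})\qquad\text{and}\qquad|m_c(\xi)-m_0(\xi)|\ \lesssim\ \rho^{\delta}.
$$
\end{lemma}

\begin{proof}
Let $d=\max_E|\alpha|$. Decomposing dyadically and rescaling gives $m_c(\xi)=\sum_{j\in\N_0^n}I_j(c)$, where
$$
I_j(c)=\int e^{-\mathrm i\eta\cdot y}\prod_{\alpha\in E}\cos(b_\alpha y^\alpha)\prod_{i=1}^n\psi(y_i)\,dy,\qquad\eta_i=2^{-j_i}\xi_i,\quad b_\alpha=2^{-\alpha\cdot j}c_\alpha .
$$
Put $r_j=\max_i\max(|\eta_i|,|\eta_i|^{-1})$. Since $b_\alpha=|\eta^\alpha|\,c_\alpha/|\xi^\alpha|$, we have
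$$
\rho\,r_j^{-d}\ \le\ \max_\alpha b_\alpha\ \le\ \rho\,r_j^{d}.
$$
Oddness gives $|I_j(c)|\lesssim\min_i|\eta_i|$. No $y^\alpha$ is linear, so expanding the cosines and applying \eqref{vdc} gives $|I_j(c)|\lesssim(\|\eta\|+\max b_\alpha)^{-1/d}$. Finally $|I_j(c)-I_j(0)|\lesssim\min(1,\max b_\alpha)$. Hence
$$
|I_j(c)|\lesssim\min\bigl(r_j^{-1/d},\,\rho^{-1/d}r_j\bigr),\qquad
|I_j(c)-I_j(0)|\lesssim\min\bigl(r_j^{-1/d},\,\rho^{1/d}r_j\bigr).
$$
Taking geometric means, these are $O(r_j^{-1/(2d)}\rho^{-\delta})$ and $O(r_j^{-1/(2d)}\rho^{\delta})$ with $\delta=1/(2d(d+1))$. The lemma follows because $\sum_jr_j^{-1/(2d)}\lesssim1$.
\end{proof}

The passage from finite examples to divergence is a standard category argument.

\begin{lemma}\label{baire}
Let $\mathcal T$ be a countable family of Fourier multiplier operators on $\T^n$. Suppose that each symbol $m_T$ is bounded and that $\sup_T|m_T(\xi)|<\infty$ for each $\xi$. Suppose also that for every $L\ge1$ there is an $f_L\in C(\T^n)$ with $\|f_L\|_\infty\le2$ and $\sup_T|Tf_L|\ge c\sqrt L$ outside a set of measure at most $C/L$, where $c,C>0$ are fixed. Then $\sup_T|Tf|=\infty$ almost everywhere for some $f\in C(\T^n)$.
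\end{lemma}

\begin{proof}
Let $O_k$ be the set of $f\in C(\T^n)$ for which $\{\sup_T|Tf|>k\}$ has measure greater than $1-1/k$. This condition is witnessed by finitely many $T$, each continuous on $L^2$, so $O_k$ is open. If $f_0$ is a trigonometric polynomial, then $\sup_T|Tf_0|$ is bounded, and $f_0+L^{-1/4}f_L\in O_k$ for all large $L$. So $O_k$ is dense, and by Baire's theorem $\bigcap_kO_k$ is not empty.
\end{proof}

\section{A construction with two trees}

Fix $L\ge1$ and a partition of $\{1,\dots,n\}$ into nonempty sets $A$ and $B$. A \emph{word} is a finite, possibly empty, sequence of signs $\pm1$, and $|u|$ is the length of the word $u$. The letters $u,v$ denote words of length less than $L$, and $U,V$ denote words of length $L$. We write $u\prec U$ if $u$ is an initial segment of $U$. The letter of $U$ which follows $u$ is then $U_{|u|+1}$.

Suppose we are given vectors $e(u)\in\N^A$ and $e'(v)\in\N^B$ for all $u,v$. Together they form a vector $e(u,v)\in\N^n$, and we set
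$$
\Omega(u,v)\ =\ \bigl\{\xi\in\Z^n:\ 2^{e_i(u,v)-1}\le|\xi_i|\le2^{e_i(u,v)+1}\ \text{ for all }i\bigr\}.
$$
Let $h(\xi)$ be either the constant $1$ or $\prod_i(\mathrm i\sgn\xi_i)$, and let $T_h$ be the operator with this symbol.

\begin{proposition}\label{trees}
Let $R\ge20L$ be an integer. For each $U,V$ let $T_{U,V}$ be an operator on $\T^n$ whose symbol satisfies $m_{U,V}(0)=0$ and $|m_{U,V}|\le2^{R/4}$. Assume the following.
\begin{itemize}
\item[(i)] All entries of $e(u)$ and $e'(v)$ are at least $R$, and each entry increases by at least $R$ when a letter is appended to the word.
\item[(ii)] For all $U,V,u,v$ there is a $\theta=\theta(U,V;u,v)\in\{0,1\}$ such that $|m_{U,V}-\theta h|\le2^{-R}$ on $\Omega(u,v)$.
\item[(iii)] Let $u\prec U$ and $v\prec V$. If $|u|+|v|\ge L$, then $\theta=1$. If $|u|+|v|=L-1$, then $\theta=1$ exactly when $U_{|u|+1}=V_{|v|+1}=1$.
\end{itemize}
Then there is a trigonometric polynomial $f$ with $\|f\|_\infty\le2$ such that
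$$
\max_{U,V}|T_{U,V}f|\ \ge\ c\sqrt L
$$
outside a set of measure at most $C/L$. The constants $c,C>0$ depend only on $n$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $n$. Set
$$
\gamma_u(x)=\prod_{i\in A}\cos\bigl(2^{e_i(u)}x_i\bigr),\qquad\gamma'_v(x)=\prod_{i\in B}\cos\bigl(2^{e'_i(v)}x_i\bigr).
$$
If $h=1$, let $g_u=\gamma_u$ and $g'_v=\gamma'_v$. Otherwise let $g_u$ and $g'_v$ be the same products with sines in place of cosines. In both cases $T_h(g_ug'_v)=\gamma_u\gamma'_v$.

\smallskip
\emph{Step 1: the two paths.} For almost every $x$ define a word $\mathbf U=\mathbf U(x)$ of length $L$ by the rule that the letter following an initial segment $u$ is $\sgn\gamma_u(x)$. Define $\mathbf V(x)$ from the $\gamma'_v$ in the same way. For $1\le l\le L$, let
$$
u_l\prec\mathbf U\ \text{ have length }l-1,\qquad v_l\prec\mathbf V\ \text{ have length }L-l .
$$
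Let $Y$ be the sum of $\gamma_{u_l}\gamma'_{v_l}$ over those $l$ for which both factors are positive.

The eighth of the circle in which $2^ex_i$ lies is given by the binary digits of $x_i/2\pi$ in places $e+1,e+2,e+3$. The eighths met at the earlier steps determine $u_l$, and by (i) step $l$ reads digits which have not yet been used. Hence the eighths containing the angles $2^{e_i(u_l)}x_i$, for $i\in A$ and $1\le l\le L$, are independent and uniformly distributed. The same holds for $B$, and the two families are independent of each other.

Consequently the number of $l$ for which all $n$ angles $2^{e_i(u_l,v_l)}x_i$ lie within $\pi/4$ of $0$ is binomial with parameters $L$ and $4^{-n}$. Each such $l$ contributes at least $2^{-n/2}$ to $Y$. By Chebyshev's inequality,
\begin{equation}\label{drift}
Y\ \gtrsim\ L\quad\text{outside a set of measure }O(1/L).
\end{equation}

\smallskip
\emph{Step 2: the function.} Put $G_l=g_{u_l}g'_{v_l}$ and
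$$
f\ =\ \prod_{l=1}^L\bigl(1+\mathrm iL^{-1/2}G_l\bigr).
$$
The $G_l$ are real and bounded by $1$, so $|f|\le(1+1/L)^{L/2}\le2$, and the same bound holds for every subproduct. Expand the product and sort the terms by the first index $k$ and the last index $l$ which occur:
$$
f=1+f_1+f_2,\qquad f_1=\frac{\mathrm i}{\sqrt L}\sum_lG_l,\qquad
f_2=-\frac1L\sum_{k<l}G_kG_l\prod_{k<m<l}\bigl(1+\mathrm iL^{-1/2}G_m\bigr).
$$
In the term with indices $k\le l$, the longest words are $u_l$ and $v_k$. Splitting this term according to their values $u,v$, we get
\begin{equation}\label{expansion}
f_1=\sum_{|u|+|v|=L-1}b_{u,v}\,g_ug'_v,\qquad f_2=\sum_{|u|+|v|\ge L}b_{u,v}\,g_ug'_v .
\end{equation}
Here $b_{u,v}$ is the indicator function of $\{u\prec\mathbf U,\ v\prec\mathbf V\}$ multiplied by a smooth function. Both factors involve only the frequencies attached to \emph{proper} initial segments of $u$ and $v$.

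Write $e_i=e_i(u,v)$. By (i), the indicator function is constant on the cells of the grid with sides $(\pi/2)2^{R-e_i}$. The smooth factor is $O(1)$, and its derivative in $x_i$ is $O(2^{e_i-R})$.

\smallskip
\emph{Step 3: the action of the multipliers.} Let $b=b_{u,v}$. By the last two properties, translating $b$ in $x_i$ by $t\in[0,4\cdot2^{-e_i}]$ changes it by $O(2^{-R/2})$ in $L^2$. The mean of $|e^{\mathrm it\xi_i}-1|^2$ over these $t$ is at least $1$ when $|\xi_i|>2^{e_i-1}$. So if $b^\flat$ is the part of the Fourier series of $b$ with $|\xi_i|\le2^{e_i-1}$ for all $i$, Parseval's identity gives
$$
\|b-b^\flat\|_2\ \lesssim\ 2^{-R/2}.
$$
The function $b^\flat g_ug'_v$ has spectrum in $\Omega(u,v)$, and $T_h(b^\flat g_ug'_v)=b^\flat\gamma_u\gamma'_v$. Using (ii) and the bound on $m_{U,V}$, we obtain
\begin{equation}\label{action}
\bigl\|T_{U,V}(b\,g_ug'_v)-\theta\,b\,\gamma_u\gamma'_v\bigr\|_2+\bigl\|T_h(b\,g_ug'_v)-b\,\gamma_u\gamma'_v\bigr\|_2\ \lesssim\ 2^{-R/4}.
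\end{equation}
We also see that $\int b\,g_ug'_v=O(2^{-R/2})$. For $k<l$, the product $G_kG_l$ is a sum of at most $4^L$ functions of this same form, so $|\int G_kG_l|\lesssim4^L2^{-R/2}$. It follows that $\|f_1\|_2\lesssim1$. Since $f$ is bounded, $\|f_2\|_2\lesssim1$ as well.

\smallskip
\emph{Step 4: conclusion.} The function $b_{u,v}$ vanishes unless $u\prec\mathbf U$ and $v\prec\mathbf V$. Therefore (iii) gives the pointwise identity
$$
\sum_{|u|+|v|\ge L-1}\theta(\mathbf U,\mathbf V;u,v)\,b_{u,v}\gamma_u\gamma'_v\ =\ \frac{\mathrm iY}{\sqrt L}+\sum_{|u|+|v|\ge L}b_{u,v}\gamma_u\gamma'_v .
$$
There are at most $16^L$ quadruples $(U,V,u,v)$, and $16^L2^{-R/4}\le1$. So \eqref{expansion} and \eqref{action} yield
$$
\bigl(T_{\mathbf U(x),\mathbf V(x)}f\bigr)(x)\ =\ \frac{\mathrm iY(x)}{\sqrt L}+T_hf_2(x)+Z(x),\qquad\|Z\|_2\lesssim1 .
$$
Now replace $f$ on the left by a Fej\'er mean of sufficiently high order. This preserves the bound $\|f\|_\infty\le2$ and, as there are finitely many operators, the bound on $Z$. The proposition follows from \eqref{drift} and Chebyshev's inequality applied to $T_hf_2+Z$.
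\end{proof}

To arrange (iii), we encode a word $w$ of length at most $L$ by the number $t(w)=\sum_{i\le|w|}w_i8^{-i}$. Then $|t(w)|<1/7$, and
\begin{equation}\label{digits}
t(U)-t(u)=8^{-|u|-1}\bigl(U_{|u|+1}+\vartheta\bigr)\quad\text{with }|\vartheta|<1/7,\qquad\text{whenever }u\prec U .
\end{equation}

\section{Proof of Theorem \ref{main} -- the choice of frequencies}\label{choice}

Let $\alpha,\beta\in\Delta$ be entangled. They are linearly independent and their span contains no coordinate vector, so their orthogonal complement lies in no coordinate hyperplane. Hence it contains an integer vector with no zero entry. Write this vector as $z-z'$, where $z$ and $z'$ are its positive and negative parts, and let $A$ and $B$ be their supports. Then
$$
\alpha\cdot z=\alpha\cdot z'>0,\qquad\beta\cdot z=\beta\cdot z'>0,
$$
and in particular $A$ and $B$ are not empty.

The vectors $(\alpha_i,\beta_i)$, $1\le i\le n$, span $\R^2$. The span of those with $i\in A$ and the span of those with $i\in B$ both contain the nonzero vector $(\alpha\cdot z,\beta\cdot z)$. So one of these two spans is $\R^2$. Exchanging $z$ and $z'$ if necessary, we may assume it is the first. There is then an integer vector $w$ supported in $A$ with
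$$
\alpha\cdot w>0,\qquad\beta\cdot w=0 .
$$
For example, when $\alpha=(2,0,2)$ and $\beta=(0,2,2)$ we can take $z=(1,1,0)$, $z'=(0,0,1)$ and $w=(1,0,0)$.

Put $\tau=8^Lt$, so that $\tau$ takes integer values. Let $D_1=8^L\,\alpha\cdot z'$ and $D_2=C_1 64^L$, where $C_1$ is a large integer independent of $L$. With an even integer $M$ to be chosen, define
\begin{align*}
e(u)&=M\bigl[(|u|+1)D_2\,z-D_1\tau(u)\,w\bigr],\\
e'(v)&=M\bigl[(|v|+1)D_2-\tau(v)\bigr]z' .
\end{align*}
If $C_1$ is large enough, condition (i) of Proposition \ref{trees} holds for every $R\le M$. To the pair $(U,V)$ we attach the coefficients $c=(c_\alpha,c_\beta)$ given by
\begin{align*}
\log_2c_\alpha&=M\bigl[(L+1)D_2\,\alpha\cdot z-D_1\tau(U)\,\alpha\cdot w+\tfrac12\bigr],\\
\log_2c_\beta&=M\bigl[(L+1)D_2\,\beta\cdot z-\tau(V)\,\beta\cdot z'+\tfrac12\bigr].
\end{align*}
For large $C_1$ these logarithms are positive integers. We take $T_{U,V}=(-\pi)^{-n}W_c$ and $h(\xi)=\prod_i(\mathrm i\sgn\xi_i)$.

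On $\Omega(u,v)$ we have $c_\alpha/|\xi^\alpha|\sim2^{-M\mu_\alpha}$ and $c_\beta/|\xi^\beta|\sim2^{-M\mu_\beta}$, where, with $\ell=|u|+|v|+1-L$,
\begin{align*}
\mu_\alpha&=\ell D_2\,\alpha\cdot z+D_1\bigl(\tau(U)-\tau(u)\bigr)\alpha\cdot w-\tau(v)\,\alpha\cdot z'-\tfrac12,\\
\mu_\beta&=\ell D_2\,\beta\cdot z+\bigl(\tau(V)-\tau(v)\bigr)\beta\cdot z'-\tfrac12 .
\end{align*}
Both numbers lie in $\frac12+\Z$. Set $\theta=1$ if both are positive, and $\theta=0$ otherwise. In the notation of Lemma \ref{multiplier}, $\rho\lesssim2^{-M/2}$ in the first case and $\rho\gtrsim2^{M/2}$ in the second. By that lemma and \eqref{m0},
$$
|m_{U,V}|\lesssim1\ \text{ on }\Z^n,\qquad|m_{U,V}-\theta h|\lesssim2^{-\delta M/2}\ \text{ on }\Omega(u,v).
$$
Take $R=C_2L$ and then $M=C_3L$, with $C_2,C_3$ large and independent of $L$. Then $|m_{U,V}|\le2^{R/4}$ and (ii) holds. Also $m_{U,V}(0)=0$ by \eqref{trivial}.

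It remains to check (iii). If $\ell\ge1$ and $C_1$ is large, the first term dominates in both $\mu_\alpha$ and $\mu_\beta$, so $\theta=1$. Suppose that $\ell=0$, $u\prec U$ and $v\prec V$. By \eqref{digits}, $\tau(U)-\tau(u)$ and $\tau(V)-\tau(v)$ are nonzero integers with signs $U_{|u|+1}$ and $V_{|v|+1}$. Since $D_1>|\tau(v)|\,\alpha\cdot z'+\frac12$, it follows that
$$
\sgn\mu_\alpha=U_{|u|+1},\qquad\sgn\mu_\beta=V_{|v|+1}.
$$
This proves (iii).

Proposition \ref{trees} now supplies a trigonometric polynomial $f_L$ with $\|f_L\|_\infty\le2$ such that
\begin{equation}\label{lower}
\sup\bigl\{|S_{\lambda y^\alpha+\mu y^\beta}f_L|:\ \lambda,\mu\in\Z,\ |\lambda|,|\mu|\le2^{CL^264^L}\bigr\}\ \gtrsim\ \sqrt L
\end{equation}
outside a subset of $\T^n$ of measure $O(1/L)$. Multiply $f_L$ by a fixed function in $C_0^\infty(\R^n)$ which equals $1$ on $[-1,2\pi+1]^n$. The product has $L^p$ norm $O(1)$, and the left side of \eqref{lower} is unchanged on $[0,2\pi]^n$. So $\mathcal C_\Delta$ is not of weak type $(p,p)$. Lemma \ref{baire}, applied to the operators $W_c$ with integer coefficients, gives the continuous function; its hypotheses hold by \eqref{trivial} and Lemma \ref{multiplier}. This proves Theorem \ref{main}.

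The lower bound in Theorem \ref{rate} follows from \eqref{lower} for the monomials $y_1^2y_n^2$ and $y_2^2y_n^2$, with $L\sim\log\log\Lambda$. For bounded $\Lambda$ it is enough to take $\lambda=0$.

\section{Proof of Theorem \ref{plane} -- the planar case}

In the plane there is only one inequality at our disposal, of the form $s\,e(u)+e'(v)>N$. We let the slope $s$ read the first tree and the level $N$ read the second. The frequencies are placed so that the two readings have the same size whenever $|u|+|v|=L-1$.

Take $A=\{1\}$ and $B=\{2\}$. Choose rational numbers $s_0$ and $0<\kappa\le1$ with $s_0(1\pm\kappa)\in J$. Put $s(w)=s_0(1+\kappa t(w))$ and $X_l=64^l/\kappa$. Writing $l=|u|+1$ and $k=L-|v|$, we define
$$
e(u)=\frac{MX_l}{s(u)},\qquad e'(v)=M\bigl[2X_L-X_k-8^k-8^{L+1}t(v)\bigr],
$$
$$
N(V)=M\bigl[2X_L-8^{L+1}t(V)+\eta\bigr],
$$
where $0<\eta<1$ and $M>0$ are chosen below. All three quantities are positive. Appending a letter multiplies $e(u)$ by at least $48$, and increases $e'(v)$ by at least $M(X_k-X_{k-1}-8^{k-1})>0$. Set
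$$
\mu\ =\ M^{-1}\bigl[s(U)e(u)+e'(v)-N(V)\bigr],
$$
which does not depend on $M$. We fix a rational $\eta$ for which none of these finitely many numbers vanishes. Put $\theta=1$ if $\mu>0$ and $\theta=0$ if $\mu<0$.

Let $u\prec U$ and $v\prec V$. Then \eqref{digits} gives
$$
\mu=X_l-X_k+8^l\bigl(U_{|u|+1}+\vartheta_1\bigr)+8^k\bigl(V_{|v|+1}-1+\vartheta_2\bigr)-\eta,
$$
with $|\vartheta_1|\le1/3$ and $|\vartheta_2|\le1/7$. If $|u|+|v|\ge L$, then $k<l$ and $\mu\ge63\cdot64^{l-1}-2\cdot8^l-1>0$. If $|u|+|v|=L-1$, then $k=l$ and $\mu$ has the sign of $U_{|u|+1}+V_{|v|+1}-1$. So condition (iii) of Proposition \ref{trees} holds. For any given $R$, condition (i) holds, and $e(u)$, $e'(v)$, $N(V)$ are integers, once $M$ is a large multiple of all the denominators.

For part (b), take $h=1$, $R=20L$ and $T_{U,V}=\mathrm{Id}-\sigma_{s(U),N(V)}$. When $M$ is large, the symbol of $T_{U,V}$ equals $\theta$ on $\Omega(u,v)$. Proposition \ref{trees} and Lemma \ref{baire} give an $f\in C(\T^2)$ with $\sup_{s\in J,\,N}|\sigma_{s,N}f|=\infty$ almost everywhere. Only finitely many distinct sums occur for bounded $N$, so (b) follows.

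For part (a), take $h(\xi)=\prod_i(\mathrm i\sgn\xi_i)$. Choose a positive even integer $b\lesssim_J8^L$ such that every $a(U)=b\,s(U)$ is an even integer. Let $T_{U,V}=\pi^{-2}W_c$ for the single exponent $(a(U),b)$, with coefficient $c=2^{bN(V)}$. On $\Omega(u,v)$ the quantity $\rho$ of Lemma \ref{multiplier} is comparable to $2^{-bM\mu}$. The constants here and in that lemma depend on $L$, but not on $M$. We may therefore choose first $R$ and then $M$ so large that $|m_{U,V}|\le2^{R/4}$ and (ii) holds.

The constants in the conclusion of Proposition \ref{trees} are absolute. So Lemma \ref{baire} and \eqref{trivial} give the divergence in (a). The norm estimate follows by localising as in Section \ref{choice}, with $L\sim\log D$. This proves Theorem \ref{plane}.

\section{Proof of Corollary \ref{degree} and Theorem \ref{rate} -- the upper bounds}

Theorem \ref{main} gives Corollary \ref{degree} for $d\ge3$. The only admissible monomials of degree two are the $y_i^2$. So it remains to prove upper bounds for the phases $P=t_1+\dots+t_\nu$ in two cases:
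$$
\text{(I)}\quad\nu=n,\ \ t_i=\lambda_iy_i^2;\qquad\qquad\text{(II)}\quad\nu=n-1,\ \ t_i=\lambda_iy_i^2y_n^2 .
$$
Throughout, $1<p<\infty$ and $f$ is a Schwartz function. For a set $F$ of coordinates, $H_F$ and $M_F$ denote the products of the Hilbert transforms and of the Hardy--Littlewood maximal operators in those coordinates.

\subsection*{A square function estimate}
Write $e^{\mathrm it}=\sum_{a\ge0}\varphi_a(t)$, where
$$
\varphi_0(t)=e^{\mathrm it}\chi(t),\qquad\varphi_a(t)=e^{\mathrm it}\bigl(\chi(2^{-a}t)-\chi(2^{1-a}t)\bigr)\quad(a\ge1).
$$
Then $e^{\mathrm iP}K=\sum_{a\in\N_0^\nu}K^{a,\lambda}$ with $K^{a,\lambda}=K\prod_{i\le\nu}\varphi_{a_i}(t_i)$. In case (II) we split further, $K^{a,\lambda}=\sum_{k\ge0}K_k^{a,\lambda}$, by replacing $\chi(y_n)/y_n$ with $\psi_k(y_n)$. By a \emph{block} we mean a nonzero kernel $K^{a,\lambda}$ in case (I), and a nonzero kernel $K_k^{a,\lambda}$ in case (II).

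Fix $a$. Let $I$ consist of those $i\le\nu$ with $a_i\ge1$, together with $n$ in case (II). To each block we can assign a $j\in\Z^I$, with $j_n=k$ in case (II), such that $|y_i|\sim2^{-j_i}$ on its support for all $i\in I$. Let $\mathcal K_{a,j}$ be the set of blocks to which $j$ is assigned. Let $\mathrm{Id}=\sum_{j\in\Z^I}\Pi_j$ be a smooth product Littlewood--Paley decomposition in the variables of $I$, with $\Pi_j$ localised to $|\xi_i|\sim2^{j_i}$. If $I$ is empty there is just one term.

\begin{proposition}\label{square}
There is an $\epsilon>0$ such that, for all $a$ and all $r\in\Z^I$,
$$
\Bigl\|\Bigl(\sum_{j\in\Z^I}\ \sup_{\mathcal B\in\mathcal K_{a,j}}|\mathcal B*\Pi_{j+r}f|^2\Bigr)^{1/2}\Bigr\|_p\ \lesssim\ 2^{-\epsilon(\|a\|+\|r\|)}\|f\|_p .
$$
\end{proposition}

\begin{proof}
We first remove the variables outside $I$. For $i\notin I$,
$$
\varphi_0(t_i)\chi(y_i)\ =\ \int_0^\infty\mathbf 1_{|y_i|<s}\ \omega_i(s)\,ds,
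$$
where $-\omega_i(s)$ is the $y_i$ derivative of the left side at $y_i=s$. In case (I), $\int|\omega_i|\lesssim1$. In case (II), $\omega_i$ is also an even function of $y_n$, and
$$
\int_0^\infty\sup_{|y_n|\sim2^{-k}}\bigl|(y_n\partial_{y_n})^m\omega_i(s)\bigr|\,ds\ \lesssim_m\ 1\qquad(m\ge0).
$$
Hence a block in $\mathcal K_{a,j}$ is a superposition, with total weight $O(1)$, of kernels
$$
\Phi_j(y_I)\prod_{i\notin I}\frac{\mathbf 1_{|y_i|<s_i}}{y_i}.
$$
Here $\Phi_j$ is the $L^1$ normalised dilate, to scales $2^{-j_i}$, of a function $\Phi=e^{\mathrm iQ}\Psi$ on $\R^I$. The amplitude $\Psi$ is odd in each variable and lies in a fixed bounded subset of $C_0^\infty$. The polynomial $Q$ is even in each variable, has degree at most four, and satisfies $1+\|Q\|\sim2^{\|a\|}$.

As in Cotlar's inequality, the Hilbert transform truncated to $|y|>s$ has the form $\phi_s*H+\zeta_s$, where $\phi_s,\zeta_s$ are dilates of functions with integrable, even, decreasing majorants. Therefore
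\begin{equation}\label{cotlar}
\sup_{\mathcal B\in\mathcal K_{a,j}}|\mathcal B*g|\ \lesssim\ \sum_{F\subset I^c}M_{I^c}\Bigl(\sup_\Phi|\Phi_j*H_Fg|\Bigr).
\end{equation}
By the Fefferman--Stein inequality, it suffices to prove the proposition with the $\Phi_j$ in place of the blocks. We have two estimates for these kernels.

First, $\Phi$ is bounded, has mean zero in each variable, and has gradient $O(2^{\|a\|})$. Using the cancellation or the smoothness in a variable for which $|r_i|$ is largest, we get
$$
|\Phi_j*\Pi_{j+r}f|\ \lesssim\ \min\bigl(1,2^{\|a\|-\|r\|}\bigr)\,M_I(\Pi_{j+r}f).
$$
The Fefferman--Stein and Littlewood--Paley inequalities then bound the square function by $\min(1,2^{\|a\|-\|r\|})$ on every $L^p$.

Second, Theorem 1 of \cite{SW} states that, for a $C^1$ amplitude $\Psi$ supported in a fixed ball and some $\delta>0$,
$$
\Bigl\|\sup_{\|Q\|\ge X}|(e^{\mathrm iQ}\Psi)*g|\Bigr\|_2\ \lesssim\ X^{-\delta}\|\Psi\|_{C^1}\|g\|_2\qquad(X\ge1),
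$$
where $Q$ ranges over polynomials of bounded degree without linear terms. Expanding our amplitudes in Fourier series, we may include the supremum over $\Psi$. After rescaling and summing in $j$, this bounds the square function by $2^{-\delta\|a\|}$ on $L^2$.

Interpolation gives the bound $2^{-\delta_p\|a\|}$ on $L^p$ for some $\delta_p>0$. A geometric mean of this and the first bound proves the proposition.
\end{proof}

In case (I), $\sup_\lambda|K^{a,\lambda}*f|$ is at most the sum over $r$ of these square functions. Summing in $a$ and $r$ completes the proof of Corollary \ref{degree}.

\subsection*{The sum over $k$ in case (II)}
The next lemma is the argument of Grafakos, Honz\'ik and Seeger \cite{GHS}, which we recall.

\begin{lemma}\label{finite}
For $1\le m\le X$ and $k\in\Z$, let $g_k^m$ have Fourier support in $|\xi_n|\sim2^k$ and satisfy $|g_k^m|\le\Gamma_k$. Then
$$
\Bigl\|\max_m\Bigl|\sum_kg_k^m\Bigr|\Bigr\|_p\ \lesssim\ \sqrt{\log(2X)}\ \Bigl\|\Bigl(\sum_k\Gamma_k^2\Bigr)^{1/2}\Bigr\|_p .
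$$
\end{lemma}

\begin{proof}
Let $\mathbb D_l$ be the dyadic martingale differences in $x_n$, and let $\mathbb Sg$ and $g^*$ be the associated square function and maximal function. Fix $1<q<\min(p,2)$ and write $\widetilde\Gamma_k=(M_{\{n\}}\Gamma_k^q)^{1/q}$. The frequency localisation gives $|\mathbb D_lg_k^m|\lesssim2^{-|k-l|/q'}\widetilde\Gamma_k$; see \cite{GHS}. Hence each $g^m=\sum_kg_k^m$ satisfies $\mathbb Sg^m\le\Gamma$, where $\Gamma=C(\sum_k\widetilde\Gamma_k^2)^{1/2}$.

The inequality of Chang, Wilson and Wolff \cite{CWW} states that
$$
|\{g^*>2t,\ \mathbb Sg\le\eta t\}|\ \lesssim\ e^{-c/\eta^2}\,|\{g^*>t\}|\qquad(t>0,\ 0<\eta<1/2).
$$
Sum this over $m$, integrate in $t$ and use $\|(g^m)^*\|_p\lesssim\|\Gamma\|_p$. This gives
$$
\bigl\|\max_m|g^m|\bigr\|_p^p\ \lesssim\ \bigl(\eta^{-p}+Xe^{-c/\eta^2}\bigr)\|\Gamma\|_p^p .
$$
Take $\eta$ to be a small multiple of $(\log2X)^{-1/2}$, and apply the Fefferman--Stein inequality to $\Gamma$.
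\end{proof}

Put $N=\log\Lambda$ and fix $a$. To apply the lemma we reduce to finitely many $\lambda$. Differentiating $K^{a,\lambda}$ in $\lambda_i$ turns the factor $\varphi_{a_i}(t_i)/(y_iy_n)$ into a function which is $O(|y_iy_n|)$ and vanishes unless $|\lambda_i|y_i^2y_n^2\le2^{a_i}$. Decompose $|y_i|\sim2^{-l}$, $|y_n|\sim2^{-k}$ with $l,k\ge0$. This function is then dominated by a sum of normalised indicator functions of centred rectangles, with total weight
$$
\lesssim\sum_{l,k\ge0:\ |\lambda_i|4^{-l-k}\lesssim2^{a_i}}4^{-l-k}\ \lesssim\ \frac{N2^{a_i}}{1+|\lambda_i|}.
$$
For fixed $y_n$ the remaining variables are handled as in \eqref{cotlar}. Thus
$$
(1+|\lambda_i|)\,\bigl|\partial_{\lambda_i}K^{a,\lambda}*f\bigr|\ \lesssim\ N2^{\|a\|}\sum_FM_{\{1,\dots,n\}}H_Ff\qquad(\|\lambda\|\le\Lambda).
$$
Choose a net in $[-\Lambda,\Lambda]^{n-1}$ with spacing $N^{-1}4^{-\|a\|}$ in the variables $\sgn(\lambda_i)\log(1+|\lambda_i|)$. It has $O((N^24^{\|a\|})^{n-1})$ points. Restricting the supremum of $|K^{a,\lambda}*f|$ to this net changes its $L^p$ norm by $O(2^{-\|a\|}\|f\|_p)$.

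For $\lambda$ in the net, let $j(\lambda,k)$ be the index assigned to $K_k^{a,\lambda}$, and write
$$
K^{a,\lambda}*f\ =\ \sum_{r\in\Z^I}\ \sum_{k\ge0}K_k^{a,\lambda}*\Pi_{j(\lambda,k)+r}f .
$$
For fixed $r$, the $k$th term has Fourier support in $|\xi_n|\sim2^{k+r_n}$. It is dominated by
$$
\Bigl(\sum_{j:\ j_n=k}\ \sup_{\mathcal B\in\mathcal K_{a,j}}|\mathcal B*\Pi_{j+r}f|^2\Bigr)^{1/2},
$$
which does not depend on $\lambda$. Lemma \ref{finite} and Proposition \ref{square} therefore give
$$
\Bigl\|\sup_{\|\lambda\|\le\Lambda}|S_{P_\lambda}f|\Bigr\|_p\ \lesssim\ \sum_a\sum_r2^{-\epsilon(\|a\|+\|r\|)}\sqrt{\log N+\|a\|}\ \|f\|_p\ \lesssim\ \sqrt{\log\log\Lambda}\ \|f\|_p .
$$
This completes the proof of Theorem \ref{rate}.

\end{document}
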